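\documentclass[oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\VC}{\operatorname{VC}}
\newcommand{\ec}{\operatorname{ec}}
\newcommand{\aff}{\operatorname{aff}}

\title{\sc Boolean Functions as Sums of Threshold\\ and Rectified Linear Units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many Boolean values can be stored by a network with $n$ binary inputs and one hidden layer of $h$ threshold or rectified linear units. A single unit can write a common pattern of values at almost $n$ freely chosen places, up to a remainder that is cheap to cancel. From this we deduce that the VC dimension is $(1+o(1))\,nh\log_2h$ when $n,h\to\infty$ and $\log h=o(n)$. This answers a question of Maass from 1994, and the constant is optimal even for real inputs. We also show that almost all Boolean functions have complexity $(1+o(1))\,2^n/n^2$ in these networks, and that $9\cdot2^n/n^2$ units suffice for all functions when $n$ is large. The previous upper bound had order $2^n/n$. The same two estimates hold for exact hyperplane covers of subsets of the cube, which determines the order of growth in a problem of F\"uredi.
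\end{abstract}

\section{Introduction}

Take $n$ binary variables $x=(x_1,\ldots,x_n)$. A shallow network is a function of the form $F(x)=a_0+\sum_{j=1}^ha_j\sigma(w_j^\top x+c_j)$, where $\sigma$ is a fixed activation function, and the sign of $F$ defines a Boolean function. For the step activation these networks are the threshold circuits of depth two. Two classical measures of their expressive power are the VC dimension, which is the largest number of inputs that can be labeled arbitrarily, and the number of hidden units needed to compute a function on the entire cube.

Both measures depend on how many bits one unit can store. A unit has about $n$ weights, and the usual constructions store about $n$ bits in it. Counting arguments leave room for $n\log h$ bits. Nechiporuk~\cite{Nechiporuk} and Lupanov~\cite{Lupanov73} showed that deeper threshold circuits can store many bits per weight, and Maass~\cite{Maass} used this to obtain superlinear VC dimension at every depth $d\geq3$. In those circuits some units store a number and later units decode it. With one hidden layer no layer is available for decoding. Sakurai~\cite{Sakurai} overcame this with specially placed real inputs. Maass~\cite{MaassSurvey} asked whether the VC dimension at depth two is linear in the number of weights when the inputs are Boolean.

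We show that it is superlinear, and that the counting bounds are attained, including the leading constant, both for the VC dimension and for the complexity of almost all Boolean functions.

Our starting point is an idea of Mont\'ufar and Rauh~\cite{MR}, developed for restricted Boltzmann machines. They give a soft-plus unit weights of two scales. The large weights select where the unit acts, and the small weights then set a whole star of polynomial coefficients freely. The unit also produces an uncontrolled term of lower degree, which is left for other units to correct. The number of units is thereby reduced to a covering number for stars. In the present work the large weights select the vertices lying on a hyperplane that depends on the target function. The unit then writes its star pattern at all of these vertices, and most of the information is carried by the choice of the vertices. The uncontrolled term again has low degree, now in the variables of the star. We cancel the uncontrolled terms of all units together, at negligible cost.

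Several other ingredients have a history. Partitioning a cube into stars and sorting inputs by the pattern of a function on a small block go back to Lupanov's methods of circuit synthesis; see~\cite{Lupanov58,Jukna}. Baum~\cite{Baum} isolated the points of a hyperplane with two threshold units. Letting a unit choose the places at which a fixed pattern occurs is also the mechanism of Sakurai's construction; see~\cite[Chapter~6]{AB}. Odlyzko~\cite{Odlyzko} showed that the span of random vertices of the cube typically contains no unexpected vertex, and Zuev~\cite{Zuev} used this to count threshold functions.

Section~\ref{sec:prelim} fixes the notation and states the problems with the known bounds. Section~\ref{sec:patterns} describes what one unit can compute. Section~\ref{sec:layers} combines this with partition results to prove the main theorems. Section~\ref{sec:outlook} discusses what remains open. Two probabilistic lemmas are proved in the appendix.

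\section{Preliminaries}
\label{sec:prelim}

We write $Q_n=\{0,1\}^n$, denote the unit vectors by $e_i$, and denote addition modulo two by $\oplus$. Logarithms have base two. A statement holds for \emph{almost all} Boolean functions on $Q_n$, or subsets of $Q_n$, if the fraction of exceptions tends to zero as $n\to\infty$.

\subsection{Shallow Networks}

Let $\theta(s)=1$ for $s>0$ and $\theta(s)=0$ for $s\leq0$, and let $\rho(s)=\max\{0,s\}=s\,\theta(s)$. The letter $\sigma$ always stands for either $\theta$ or $\rho$. A \emph{$\sigma$-unit} is a function $x\mapsto\sigma(w^\top x+c)$. It is called a threshold unit if $\sigma=\theta$ and a rectified linear unit if $\sigma=\rho$. A \emph{network with $h$ units} is a function
\[
F(x)=a_0+\sum_{j=1}^ha_j\,\sigma(w_j^\top x+c_j)
\]
with arbitrary real parameters. It \emph{computes} $f\colon X\to\{0,1\}$ if $\theta(F)=f$ on $X$, and it computes $f$ \emph{exactly} if $F=f$ on $X$. The second property implies the first.

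For $f\colon Q_n\to\{0,1\}$, let $L_\sigma(f)$ be the least number of units of a network that computes $f$. A set $X$ is \emph{shattered} if every $f\colon X\to\{0,1\}$ is computed by a network with $h$ units. Let $\VC_\sigma(n,h)$ be the largest size of a shattered subset of $Q_n$.

We need the standard counting bound in the following form; compare~\cite{BaumHaussler}.

\begin{lemma}
\label{lem:count}
Let $D=(n+1)h+1$ and let $X\subseteq\RR^n$ have $M\geq D$ points. Networks with $h$ units compute at most
\[
\Big(\frac{eM}{n+1}\Big)^{(n+1)h}\Big(\frac{eM}{D}\Big)^{D}
\]
Boolean functions on $X$.
\end{lemma}

\begin{proof}
If $g$ ranges over a linear space of functions on $X$ of dimension at most $d\leq M$, then there are at most $(eM/d)^d$ different functions $\theta(g)$; see~\cite[Chapter~3]{AB}. So the first factor bounds the number of tuples $(\theta_1,\ldots,\theta_h)$, where $\theta_j=\theta(w_j^\top x+c_j)$. Once this tuple is fixed, $F$ lies in the span of the $D$ functions $1$, $\theta_j$ and $x_i\theta_j$. This gives the second factor.
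\end{proof}

\subsection{Flats and Stars}

Let $Z\subseteq Q_N$. A non-empty set $P\subseteq Z$ is a \emph{flat of $Z$} if $\aff(P)\cap Z=P$, where $\aff$ denotes the real affine hull. When $Z$ is the whole cube we just say \emph{flat}. Single points are flats, and Cartesian products of flats are flats.

Every flat $P$ of $Z$ has the form $\{z\in Z\colon\ell_P(z)=0\}$ for an affine function $\ell_P$ with integer coefficients. Indeed, among the rational affine functions that vanish on $P$, those that also vanish at a given $z\in Z\setminus P$ form a proper subspace, and finitely many proper subspaces do not cover a rational vector space. We also note that an affine subspace of dimension $j$ contains at most $2^j$ vertices of the cube, since its points are determined by $j$ suitable coordinates.

The \emph{star} with \emph{root} $c\in Q_m$ is the set $S(c)=\{c\oplus e_i\colon 1\leq i\leq m\}$. It does not contain its root. The following facts are well known.

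\begin{lemma}
\label{lem:stars}
(a) If $m$ is a power of two, then $Q_m$ is a disjoint union of $2^m/m$ stars.

(b) Let $\emptyset\neq P\subseteq Q_N$. If the projection to some set of coordinates maps $P$ injectively into a star, then $P$ is a flat.
\end{lemma}

\begin{proof}
(a) Index the coordinates by the elements of $\mathbb{F}_2^{\log m}$, and take as roots the vectors $c$ with $\sum_ic_i\,i=0$. The neighbor $y\oplus e_j$ of $y$ is a root precisely when $j=\sum_iy_i\,i$.

(b) After reflecting coordinates we may assume that the points of $P$ project to distinct unit vectors. The coefficients of an affine combination of these points then occur among its coordinates. If the combination lies in $Q_N$, the coefficients are zeros and ones with sum one, so the combination belongs to $P$.
\end{proof}

An \emph{exact cover} of $B\subseteq Q_n$ is a family of affine hyperplanes whose union meets $Q_n$ in $B$. The least size of an exact cover is denoted $\ec(B)$, and $\ec(n)=\max_B\ec(B)$. For $B\neq Q_n$, the number $\ec(B)$ is the least number of flats with union $B$.

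\subsection{Problem and Previous Results}

We want to know whether the bounds obtained by counting can be attained with one hidden layer and binary inputs. The best earlier results known to us are the following.

\begin{itemize}
\item The VC dimension is $O(nh\log h)$ for both activations~\cite{BaumHaussler,BHLM}. For real inputs this order is attained~\cite{Sakurai,CMK}; for threshold units and large $n$, Sakurai's lower and upper bounds have leading terms $\frac12nh\log h$ and $nh\log h$. For Boolean inputs the lower bound is of order $nh$~\cite[Chapter~6]{AB}, and Maass' question~\cite{MaassSurvey} is whether this is optimal. Baldi and Vershynin~\cite{BV} showed that threshold networks compute $2^{(1+o(1))n^2h}$ functions on $Q_n$ when $\log h=o(n)$. Through Sauer's lemma this also yields only the order $nh$.

\item Every $f$ satisfies $L_\theta(f)\leq 3\cdot2^n/(n+2)$, by a result of Wenzel, Ay and Pasemann~\cite{WAP}. Almost all $f$ satisfy $L_\theta(f)=\Omega(2^n/n^2)$, by a count due to Roychowdhury, Siu and Orlitsky; see~\cite[Corollary~2.1]{KW}. For threshold circuits of unrestricted depth, the maximal complexity is asymptotic to $2\sqrt{2^n/n}$~\cite{Lupanov73}.

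\item F\"uredi asked in 2016 for the asymptotics of $\ec(n)$, as reported by Aaronson, Groenland, Grzesik, Johnston and Kielak~\cite{AGGJK}. Their paper shows $2^n/n^2\leq\ec(n)\leq2^{n+1}/n$, where the constant in the lower bound is due to Alon.
\end{itemize}

Theorems~\ref{thm:vc}, \ref{thm:size} and~\ref{thm:cover} show that counting gives the correct order in all three problems.

\section{Star Patterns}
\label{sec:patterns}

A function can be confined to a flat with a constant number of units.

\begin{lemma}
\label{lem:exact}
Let $\ell$ and $\psi$ be affine functions on $Q_n$, where $\ell$ has integer coefficients. Then $\one[\ell=0]$ is a linear combination of two threshold units, and $\psi\cdot\one[\ell=0]$ is a linear combination of four rectified linear units.
\end{lemma}

\begin{proof}
We have $\one[\ell=0]=\theta(\ell+\frac12)-\theta(\ell-\frac12)$. Both functions $g=\ell\pm\frac12$ satisfy $|g|\geq\frac12$ on $Q_n$. Hence $\psi\,\theta(g)=\rho(\omega g+\psi)-\rho(\omega g)$ for $\omega>2\max|\psi|$.
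\end{proof}

Since we aim at leading constants, we can afford this construction only for correction terms. The main terms must cost one unit each. The next lemma is the counterpart, for function values, of the star tuple lemma of~\cite{MR}: one unit takes any prescribed Boolean values on a star, with a side effect at the root.

\begin{lemma}
\label{lem:pattern}
For every $c\in Q_m$ and $T\subseteq S(c)$ there is an affine function $\varphi$ with $\sigma(\varphi)=\one_T+\sigma(2)\one_{\{c\}}$ on $Q_m$.
\end{lemma}

\begin{proof}
Let $\varphi(y)=2-\sum_it_i|y_i-c_i|$, where $t_i=1$ if $c\oplus e_i\in T$ and $t_i=2$ otherwise. This function is affine on $Q_m$. It equals $2$ at $c$, equals $1$ on $T$, and is at most $0$ elsewhere.
\end{proof}

Now we add a second group of variables $z$ and repeat the pattern along a flat.

\begin{lemma}
\label{lem:unit}
Let $P$ be a flat of $Z\subseteq Q_N$, let $\varphi$ be affine on $Q_m$, and let $\omega>\max|\varphi|$. Then on $Q_m\times Z$,
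\[
\sigma\big(\omega\ell_P(z)+\varphi(y)\big)=\sigma(\varphi(y))\,\one_P(z)+
\begin{cases}
\theta(\ell_P(z)),&\text{if }\sigma=\theta,\\
\varphi(y)\,\theta(\ell_P(z)),&\text{if }\sigma=\rho.
\end{cases}
\]
\end{lemma}

\begin{proof}
For $z\in P$ both sides equal $\sigma(\varphi(y))$. For $z\notin P$ we have $|\ell_P(z)|\geq1$, so the argument of $\sigma$ on the left has the sign of $\ell_P(z)$.
\end{proof}

\begin{example}
Let $y\in\{e_1,e_2,e_3\}$ and $z\in Q_2$. The unit $\theta(2(z_1+z_2-1)+y_1+y_2)$ is the indicator function of $\{e_1,e_2\}\times\{10,01\}$ plus the term $z_1z_2$, which does not involve $y$.
\end{example}

The last term in Lemma~\ref{lem:unit} may be non-zero on a large part of the domain. However, it has degree at most one in $y$, and so does any sum of such terms.

To add up the units, suppose that $Y\subseteq Q_m$ is partitioned into sets $S_1,\ldots,S_t$ with $S_j\subseteq S(c_j)$, and let $Z\subseteq Q_N$. The \emph{pattern classes} of a function $f\colon Y\times Z\to\{0,1\}$ are the sets
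\[
Z_{j,T}=\{z\in Z\colon f(y,z)=\one_T(y)\text{ for all }y\in S_j\},\qquad 1\leq j\leq t,\quad T\subseteq S_j.
\]
We include $T=\emptyset$, so that for each $j$ the classes $Z_{j,T}$ partition $Z$.

\begin{proposition}
\label{prop:sum}
Suppose that each pattern class of $f$ is partitioned into flats of $Z$, with $s$ flats in total. Then there is a sum $G$ of $s$ units such that, on $Y\times Z$,
\[
G(y,z)=f(y,z)+\sigma(2)\sum_{j=1}^t\one[y=c_j]+R(y,z).
\]
For $\sigma=\theta$, the remainder $R$ depends only on $z$ and takes values in $\{0,\ldots,s\}$. For $\sigma=\rho$, it is affine in $y$ for every fixed $z$.
\end{proposition}

\begin{proof}
For each flat $P$ in the partition of $Z_{j,T}$, take the unit from Lemma~\ref{lem:unit} with the function $\varphi$ that Lemma~\ref{lem:pattern} gives for $c_j$ and $T$. Fix $j$ and $z$. Exactly one of the pairs $(T,P)$ belonging to $j$ has $z\in P$. So the terms $\sigma(\varphi(y))\one_P(z)$ belonging to $j$ add up to $f(y,z)\one_{S_j}(y)+\sigma(2)\one[y=c_j]$. Now sum over $j$, and let $R$ be the sum of the last terms in Lemma~\ref{lem:unit}.
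\end{proof}

\section{Layers of Hidden Units}
\label{sec:layers}

Proposition~\ref{prop:sum} leaves two tasks: to partition the pattern classes into few flats, and to cancel the remainder. We first treat the VC dimension, where we are free to choose the domain, and then functions on the entire cube.

\subsection{The VC Dimension}

The labeling is arbitrary, so the pattern classes can be any subsets of $Z$. We therefore choose $Z$ in such a way that all of its subsets split into flats of nearly full dimension.

\begin{lemma}
\label{lem:generic}
Let $N\to\infty$, and let $K$ be an integer with $N\leq K\leq2^{o(N)}$. There is a set $Z\subseteq Q_N$ of size $K$ such that every $U\subseteq Z$ can be partitioned into at most
\[
(1+o(1))\frac{|U|}{N}+O\Big(\log\frac{2K}{N}\Big)
\]
affinely independent flats of $Z$. The error terms are uniform in $U$.
\end{lemma}

\begin{proof}
See Appendix~\ref{sec:proofs}.
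\end{proof}

\begin{theorem}
\label{thm:vc}
Let $\sigma\in\{\theta,\rho\}$, and let $n,h\to\infty$ with $\log h=o(n)$. Then
\[
\VC_\sigma(n,h)=(1+o(1))\,nh\log h.
\]
The same formula holds when inputs from all of $\RR^n$ are allowed.
\end{theorem}

\begin{proof}
Fix $0<\epsilon<1$ and write $\lambda=\log h$. For $M=\lceil(1+\epsilon)nh\lambda\rceil$, the logarithm of the bound in Lemma~\ref{lem:count} is at most
\[
(n+1)h\big(\lambda+\log\lambda+O(1)\big)+D\big(\log\lambda+O(1)\big)=(1+o(1))\,nh\lambda.
\]
This is eventually less than $M$. So no set of $M$ points of $\RR^n$ is shattered.

For the lower bound, put
\[
b=\lceil2\log\lambda\rceil,\qquad m=\lfloor\lambda-4\log\lambda\rfloor,\qquad N=n-m-b,\qquad K=\big\lfloor(1-\epsilon)Nh/2^b\big\rfloor.
\]
Then $\lambda^2\leq2^b<2\lambda^2$, $2^m\leq h/\lambda^4$, $N=(1-o(1))n$, and $N\leq K\leq2^{o(N)}$. Take $Z$ from Lemma~\ref{lem:generic}. Let $Y\subseteq Q_{m+b}$ be the union of the $2^b$ disjoint sets
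\[
S_v=\{e_1,\ldots,e_m\}\times\{v\},\qquad v\in Q_b.
\]
The set $S_v$ lies in the star with root $(0,v)$, and none of these roots belongs to $Y$. The set $Y\times Z\subseteq Q_n$ has $m2^bK=(1-\epsilon-o(1))\,nh\lambda$ points. It suffices to show that it is shattered.

Let $f\colon Y\times Z\to\{0,1\}$. For each $v$ there are $2^m$ pattern classes, and their sizes add up to $K$. By Lemma~\ref{lem:generic}, all classes together can be partitioned into
\[
s\leq2^b\Big((1+o(1))\frac KN+2^m\,O(\lambda)\Big)\leq(1-\epsilon+o(1))\,h+O(h/\lambda)
\]
flats of $Z$. Proposition~\ref{prop:sum} gives a sum of $s$ units that equals $f+R$ on $Y\times Z$.

It remains to represent $R$. By Lemma~\ref{lem:generic}, every subset of $Z$ is a disjoint union of at most $p$ affinely independent flats of $Z$, where $p=O(K/N+\lambda)=O(h/\lambda^2)$.

If $\sigma=\theta$, then $R(z)$ is an integer between $0$ and $s\leq h$, so it has at most $\lambda+1$ binary digits. Each digit is the indicator function of a subset of $Z$, and by Lemma~\ref{lem:exact} it is a linear combination of at most $2p$ units.

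If $\sigma=\rho$, then $R(y,z)=R_0(z)+\sum_{i=1}^{m+b}y_iR_i(z)$. Partition $Z$ into at most $p$ affinely independent flats $P$ of $Z$. On each $P$, the function $R_i$ agrees with an affine function $\psi_{i,P}$. Therefore
\[
R(y,z)=\sum_P\Big(\psi_{0,P}(z)\,\one[\ell_P(z)=0]+\sum_{i=1}^{m+b}\psi_{i,P}(z)\,\one[2\ell_P(z)+1-y_i=0]\Big).
\]
By Lemma~\ref{lem:exact} this takes at most $4(m+b+1)p$ units.

In both cases $R$ costs $O(\lambda p)=O(h/\lambda)$ units. Subtracting it, we compute $f$ exactly with $(1-\epsilon+o(1))h\leq h$ units.
\end{proof}

The network has $(n+2)h+1$ parameters, so its VC dimension on Boolean inputs exceeds the number of parameters by a factor asymptotic to $\log h$. This answers Maass' question. The theorem also closes the factor of two in Sakurai's bounds, and it shows that in this range real inputs give no asymptotic advantage over Boolean ones.

\subsection{Functions on the Entire Cube}

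Here $Z$ is a cube, and we need flats of the cube itself. We use two ways of finding them. The first applies to arbitrary sets. It is a variant of the Sauer--Shelah lemma~\cite{Sauer}, proved by counting edges in projections.

\begin{lemma}
\label{lem:greedy}
Let $k$ be an integer with $1\leq k\leq N/2$. Every $U\subseteq Q_N$ can be partitioned into at most
\[
\frac{|U|}{2k}+(2k+1)\binom Nk
\]
flats, each of size $2k$ or $1$.
\end{lemma}

\begin{proof}
Remove flats of size $2k$ from $U$ as long as possible, and let $W$ be the set that remains. We show that $|W|\leq(2k+1)\binom Nk$, so that $W$ can be split into single points.

Let $W_I$ be the projection of $W$ to a set $I$ of coordinates. Each point of $W_I$ has fewer than $2k$ neighbors in $W_I$, since otherwise one preimage of each of $2k$ neighbors would give a flat in $W$, by Lemma~\ref{lem:stars}(b). Hence $W_I$ spans at most $k|W_I|$ edges of the cube. If $|I|=j$, some direction $i\in I$ carries at most $k|W_I|/j$ of these edges. Deleting coordinate $i$ identifies exactly the endpoints of those edges, so $|W_{I\setminus\{i\}}|\geq(1-k/j)|W_I|$. We delete coordinates in this way until $2k$ are left, and obtain
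\[
4^k\geq|W|\prod_{j=2k+1}^N\frac{j-k}{j}=|W|\,\frac{\binom{2k}k}{\binom Nk}\geq\frac{4^k\,|W|}{(2k+1)\binom Nk}.\qedhere
\]
\end{proof}

The second way applies to random sets. It is an affine form of Odlyzko's theorem~\cite{Odlyzko}.

\begin{lemma}
\label{lem:odlyzko}
Fix $0<\beta<1$. A uniformly random subset of $Q_N$ of size $\lfloor(1-\beta)N\rfloor$ is a flat with probability $1-2^{-\Omega(N)}$.
\end{lemma}

\begin{proof}
For completeness, Appendix~\ref{sec:proofs} contains a proof.
\end{proof}

For the rest of the section, let $m$ be the power of two with $n^{2/3}\leq m<2n^{2/3}$. Let $Y=Q_m$ be partitioned into stars as in Lemma~\ref{lem:stars}(a), and let $Z=Q_{n-m}$. For $f\colon Q_n\to\{0,1\}$, let $s(f)$ be the least total number of flats in partitions of its pattern classes.

To reach the counting bound, the pattern written by a unit should carry almost $n$ bits and should be repeated at almost $n$ places. A single star with that many bits would use up almost all variables. We therefore build the pattern itself as a product, which takes only $o(n)$ variables.

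\begin{proposition}
\label{prop:partition}
For large $n$, every $f$ satisfies $s(f)\leq8.9\cdot2^n/n^2$. Almost all $f$ satisfy $s(f)\leq(1+o(1))\,2^n/n^2$.
\end{proposition}

\begin{proof}
Fix $0<\kappa<1$ and put
\[
d=m+\lceil\sqrt n\,\rceil,\qquad N=n-m-d,\qquad k=\Big\lfloor\frac{\kappa n}{2d}\Big\rfloor.
\]
Then $N=(1-o(1))n$, $k=\Theta(n^{1/3})$, $2kd\leq\kappa n$, and $2km=(\kappa-o(1))n$. Write the points of $Z$ as $(a,u)\in Q_d\times Q_N$.

For all $u$, $j$ and $T$, partition the set $\{a\in Q_d\colon(a,u)\in Z_{j,T}\}$ into flats by Lemma~\ref{lem:greedy} with parameter $k$. We use a fixed rule, so that the partition depends only on this set. A \emph{type} is a triple $\tau=(j,T,A)$ with $T\subseteq S_j$ and with $A$ a flat of $Q_d$ of size at most $2k$. Let $U_\tau\subseteq Q_N$ be the set of all $u$ for which $A$ is a part of the partition belonging to $u$, $j$ and $T$. Then $Z_{j,T}$ is the disjoint union of the sets $A\times U_{(j,T,A)}$. Since products of flats are flats, $s(f)$ is at most the total number of parts in any partitions of the sets $U_\tau$ into flats.

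We need two estimates. First,
\begin{equation}
\label{eq:types}
\#\{\text{types}\}\leq2^m\cdot2^m\cdot2^{2kd}\leq2^{(\kappa+o(1))n}.
\end{equation}
Second, for fixed $u$ and $j$ the $2^m$ sets that we have partitioned are disjoint subsets of $Q_d$. Together they have at most
\[
\frac{2^d}{2k}+2^m(2k+1)d^k=(1+o(1))\frac{2^d}{2k}
\]
parts, because $d-m\geq\sqrt n$ and $k\log d=o(\sqrt n)$. Summing over $u$ and $j$ gives, for every $f$,
\begin{equation}
\label{eq:total}
\sum_\tau|U_\tau|\leq(1+o(1))\,2^N\cdot\frac{2^m}m\cdot\frac{2^d}{2k}=(1+o(1))\frac{2^n}{\kappa n}.
\end{equation}

\smallskip\noindent\textbf{Arbitrary functions.}
Take $\kappa=0.34$, and apply Lemma~\ref{lem:greedy} with parameter $\lfloor N/6\rfloor$ to each $U_\tau$. The binary entropy of $1/6$ is less than $0.651$, so $\binom N{\lfloor N/6\rfloor}\leq2^{0.651N}$. From \eqref{eq:types} and~\eqref{eq:total} we get
\[
s(f)\leq\Big(\frac3{0.34}+o(1)\Big)\frac{2^n}{n^2}+2^{(0.991+o(1))n}.
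\]
Since $3/0.34<8.9$, the first claim follows.

\smallskip\noindent\textbf{Random functions.}
Fix $0<\beta<1$, and take $\kappa=1-\beta$ and $r=\lfloor(1-\beta)N\rfloor$. Let $f$ be uniformly random. The restrictions $f(\cdot,\cdot,u)$, $u\in Q_N$, are independent and identically distributed. Whether $u\in U_\tau$ is decided by the restriction at $u$, in the same way for every $u$. Hence, for each $\tau$, the set $U_\tau$ is uniformly distributed once its size is given.

Order each $U_\tau$ at random and cut it into batches of $r$ points, leaving fewer than $r$ single points. Given $|U_\tau|$, each batch is a uniformly random subset of $Q_N$ of size $r$. Keep the batches that are flats and split the others into single points. By Lemma~\ref{lem:odlyzko} and~\eqref{eq:total}, the expected number of points in split batches, summed over all $\tau$, is at most $2^{n-\Omega(n)}$. By Markov's inequality this number is at most $2^n/n^3$ with probability $1-o(1)$. In that event,
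\[
s(f)\leq\frac1r\sum_\tau|U_\tau|+r\,2^{(1-\beta+o(1))n}+\frac{2^n}{n^3}\leq\frac{1+o(1)}{(1-\beta)^2}\cdot\frac{2^n}{n^2}.
\]
As $\beta$ is arbitrary, the second claim follows.
\end{proof}

\begin{theorem}
\label{thm:size}
Let $\sigma\in\{\theta,\rho\}$. For large $n$, every $f\colon Q_n\to\{0,1\}$ is computed exactly by a network with at most $9\cdot2^n/n^2$ units. Almost all $f$ satisfy
\[
L_\sigma(f)=(1+o(1))\frac{2^n}{n^2},
\]
and the same formula holds if exact computation is required.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:sum} with $s=s(f)$. The difference $G-f$ is the sum of at most $2^m$ terms $\sigma(2)\one[y=c_j]$ and of the $2^{n-m}$ terms $R(y,z')\one[z=z']$, $z'\in Z$. The Hamming distance from a fixed vertex is an affine function with integer coefficients. So by Lemma~\ref{lem:exact} each of these terms costs at most four units. Since $4(2^m+2^{n-m})=o(2^n/n^2)$, the upper bounds follow from Proposition~\ref{prop:partition}.

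For the lower bound, fix $0<\epsilon<1$ and use Lemma~\ref{lem:count} with $M=2^n$ and $h=\lfloor(1-\epsilon)2^n/n^2\rfloor$. Here $D=\Theta(2^n/n)$. The logarithm of the number of computable functions is at most
\[
n(n+1)h+O\Big(\frac{2^n\log n}{n}\Big)=(1-\epsilon+o(1))\,2^n.
\]
These functions form a vanishing fraction of all $2^{2^n}$ Boolean functions.
\end{proof}

The same partitions give exact covers.

\begin{theorem}
\label{thm:cover}
For large $n$ we have $\ec(n)\leq9\cdot2^n/n^2$. Almost all $B\subseteq Q_n$ satisfy $\ec(B)=(1+o(1))\,2^n/n^2$. In particular, $\ec(n)=\Theta(2^n/n^2)$.
\end{theorem}

\begin{proof}
Let $f=\one_B$. Then $B$ is the disjoint union of the sets $T\times P$, where $T\neq\emptyset$ and $P$ runs through the flats in the partition of $Z_{j,T}$. Each $T$ is a flat by Lemma~\ref{lem:stars}(b). So $T\times P$ is a flat different from $Q_n$, and hence it is the intersection of $Q_n$ with a hyperplane. This shows $\ec(B)\leq s(f)$, and Proposition~\ref{prop:partition} gives the upper bounds.

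The lower bound is the counting argument of~\cite{AGGJK}. A flat is determined by $n+1$ of its points, with repetitions allowed. So at most $(2^{n(n+1)}+1)^s$ sets $B$ have $\ec(B)\leq s$. For $s\leq(1-\epsilon)2^n/n^2$ this is a vanishing fraction of all sets.
\end{proof}

Theorems~\ref{thm:vc} and~\ref{thm:size} together give the order of the VC dimension for all widths.

\begin{corollary}
For $\sigma\in\{\theta,\rho\}$ and all $n,h\geq1$, with absolute implied constants,
\[
\VC_\sigma(n,h)=\Theta\big(\min\{nh\log(2h),\,2^n\}\big).
\]
\end{corollary}

\begin{proof}
For the upper bound, apply Lemma~\ref{lem:count} with $M=\lceil Cnh\log(2h)\rceil$ and a large constant $C$. Since $D\leq3nh$, the logarithm of the count is at most $6nh\log(eM/n)$, which is less than $M$.

By Theorem~\ref{thm:vc} there are $0<\delta<1$ and $n_0$ such that the lower bound holds whenever $n,h\geq n_0$ and $\log h\leq\delta n$. We may take $n_0$ as large as we wish. If $n<n_0$ or $h<n_0$, the claimed bound is $O(n)$, and one unit shatters a star of $n$ points by Lemma~\ref{lem:pattern}.

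In the remaining case we have $n\geq n_0$ and $\log h>\delta n$. Let $n'\leq n$ be maximal with $9\cdot2^{n'}/n'^2\leq h$. Then $n'\geq\lfloor\delta n\rfloor$, and a subcube of dimension $n'$ is shattered by Theorem~\ref{thm:size}. If $n'=n$ we are done. Otherwise $\log h\leq n$, and maximality gives $2^{n'}>h(n'+1)^2/18=\Omega(nh\log(2h))$.
\end{proof}

\begin{remark}
Our constructions compute $f$ exactly, so $F-\frac12$ keeps the correct sign under small perturbations. On a finite set, threshold units are limits of logistic units, and rectified linear units are limits of rescaled soft-plus units. Hence the lower bounds on the VC dimension and the upper bounds on the number of units needed to compute $f$ also hold for these two activations.
\end{remark}

\section{Conclusions and Outlook}
\label{sec:outlook}

With one hidden layer and binary inputs, a network can store asymptotically as many bits as counting permits. This holds for all labelings of a suitable set when the width is subexponential, and for almost all labelings of the entire cube. In both cases the result comes from repeating a star pattern along a flat and cancelling the low-degree remainders of all units together.

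We have not determined the leading constant in the worst case on the entire cube. For $\max_fL_\sigma(f)$ and for $\ec(n)$, our results place the ratio to $2^n/n^2$ between $1-o(1)$ and $9$. The loss occurs in the last step of Proposition~\ref{prop:partition}, where the sets $U_\tau$ of a particular function need not resemble random sets. The leading constant of the VC dimension also remains open when $\log h$ is proportional to $n$.

The equations $\ell_P$ may have very large coefficients. It would be useful to know how many bits a unit can store when its weights are integers of polynomial size.

\appendix

\section{Proofs}
\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:generic}]
Put $\eta=2\sqrt{(\log K)/N}$ and $r=\lfloor(1-\eta)N\rfloor$. Since $\eta\to0$, we may assume $\eta\leq\frac14$.

\smallskip\noindent\textbf{The choice of $Z$.}
Draw $K$ points of $Q_N$ independently and uniformly. For $1\leq j\leq r$ let $q=\lfloor\eta j\rfloor+1$, and let $E_j$ be the event that the affine hull of some $j$ of the draws contains $q$ of the other draws. Such a hull contains at most a fraction $2^{j-N}\leq2^{-\eta N}$ of the cube. Moreover, $j+q\leq2q/\eta$ and $K^{2/\eta}=2^{\eta N/2}$. Therefore
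\[
\Pr(E_j)\leq K^{j+q}\,2^{-\eta Nq}\leq2^{-\eta Nq/2}\leq2^{-\sqrt N}.
\]
For large $N$ there is thus an outcome in which no $E_j$ occurs. Since $E_1$ does not occur, the $K$ points are distinct. They form a set $Z$ with the following property: the affine hull of any $j\leq r$ points of $Z$ contains at most $\eta j$ further points of $Z$.

\smallskip\noindent\textbf{Finding one flat.}
Let $W\subseteq Z$ have size $t$, with $1\leq t\leq r$, and let $B\subseteq W$ be an affine basis of $\aff(W)$. At most $\eta t$ points of $Z\setminus B$ lie in $\aff(B)$. In particular, $|B|\geq(1-\eta)t$. Each of these further points is an affine combination of $B$ in a unique way. For each of them, mark one element of $B$ whose coefficient is non-zero. Let $P$ be the set of unmarked elements of $B$. By uniqueness of the coefficients, $\aff(P)$ contains none of the further points and no marked element. So $P\subseteq W$ is an affinely independent flat of $Z$, and $|P|\geq(1-2\eta)t$.

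\smallskip\noindent\textbf{The partition.}
As long as at least $r$ points of $U$ remain, apply the previous step to $r$ of them and remove the resulting flat. This happens at most $|U|/((1-2\eta)r)=(1+o(1))|U|/N$ times. Afterwards, apply the step to all remaining points. Each application multiplies their number by at most $2\eta$, so at most $1+\log N/\log(1/(2\eta))$ further flats are needed. If $K\leq N^2$, then $\eta=O(\sqrt{(\log N)/N})$ and this number is $O(1)$. If $K>N^2$, it is at most $1+\log N\leq\log(2K/N)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:odlyzko}]
We follow Odlyzko's method. Let $r=\lfloor(1-\beta)N\rfloor$, and draw $u_1,\ldots,u_r\in Q_N$ independently and uniformly. Conditioned on being distinct, these points form a uniformly random set of size $r$. So it suffices to show that, with probability $1-2^{-\Omega(N)}$, they are distinct and form a flat.

Split the coordinates into sets $I$ and $J$ with $|J|=\lfloor\beta N/2\rfloor$. The projection of $u_i$ to $I$ lies in the affine hull of the earlier projections with probability at most $2^{r-|I|}\leq2^{-\beta N/2}$. So, except with probability $N2^{-\beta N/2}$, the projections are affinely independent, and in particular the points are distinct. Fix such projections.

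Let $\Lambda$ be the set of $\alpha\in\RR^r$ such that $\sum_i\alpha_i=1$ and all coordinates of $\sum_i\alpha_iu_i$ in $I$ are $0$ or $1$. Different elements of $\Lambda$ give different vertices in the affine hull of the projections. Hence $|\Lambda|\leq2^r$, and at most $2^t$ elements of $\Lambda$ have a given support of size $t$. The points fail to form a flat only if some $\alpha\in\Lambda$ with support of size $t\geq2$ also gives the value $0$ or $1$ in every coordinate in $J$.

Fix such an $\alpha$. The coordinates in $J$ are independent, and each of them is distributed as $\sum_i\alpha_i\xi_i$ with independent uniform bits $\xi_i$. Let $p$ be the probability that this sum is $0$ or $1$. If $t=2$, neither non-zero coefficient equals $1$, and so $p=\frac12$. If $t\geq3$, we use the inequality of Erd\H{o}s~\cite{Erdos}, by which the sum takes any given value with probability at most $2^{-t}\binom t{\lfloor t/2\rfloor}\leq\min\{\frac38,t^{-1/2}\}$. In both cases $p\leq\min\{\frac34,2t^{-1/2}\}$.

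Choose an integer $t_0$, depending only on $\beta$, with $(2t_0^{-1/2})^{\beta/3}\leq\frac14$. For large $N$ we have $|J|\geq\beta N/3$. Treating supports of size at most $t_0$ and larger supports separately, we bound the probability of failure by
\[
t_0\,(2N)^{t_0}\Big(\frac34\Big)^{\beta N/3}+2^r\,4^{-N}=2^{-\Omega(N)}.\qedhere
\]
\end{proof}

\end{document}
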